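# Matrix-element classification at the cost of event generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix-element maximisation accelerates the matrix-element method (MEM) by replacing a phase space integral with a maximum. For dileptonic $t\bar th$ production it has been found to retain 60–85% of the MEM significance. In this work the maximum is replaced by a short run of accept–reject trials. The resulting event weights are proved to retain at least a fraction $\sqrt{k/(k+2)}$ of the best attainable significance, for any signal and background. On average, an event requires no more matrix-element evaluations than the generation of $k$ signal and $k$ background unweighted events. The choice $k=6$ guarantees 86%, and $k=100$ guarantees 99%. A similar guarantee is derived for cut-based analyses. If the sampling efficiency is bounded below, a cut can be placed with relative loss $\delta$ at a cost of order $\delta^{-1/2}$, whereas integration with a fixed number of points needs order $\delta^{-1}$ in the worst case. The costs for weights and for cuts are both of optimal order for black-box integrands. The procedure also returns exact posterior samples of the invisible momenta. All results are analytic, and no timing study is reported.

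## I. Introduction

Many searches at the LHC must isolate a small signal in a final state where some particles escape detection. The matrix-element method (MEM) [1, 2] does so from first principles. It folds the squared matrix-element of each hypothesis with the detector response and integrates over everything that was not measured. When the model is correct, no other classifier is more powerful. The method has been automated [3, 4] and extended to next-to-leading order, most recently in Refs. [5, 6].

Its main drawback is that the integral has to be repeated for every event. The cost has been reduced with low-discrepancy sequences [7], regression of the weights [8] and neural importance sampling [9, 10], but it remains considerable. The baseline integrator of Ref. [10] uses between $2\times10^4$ and $1.5\times10^5$ points per event for a 2% target precision. Ref. [5] reports an average of 39 minutes per event for its signal likelihood.

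Ref. [11] proposed to maximise the integrand instead. Von Buddenbrock, Mattelaer and Spannowsky [12] applied this idea to dileptonic $t\bar t(h\to b\bar b)$ production. Depending on the optimiser, they gained a factor of between 2.5 and about 100 in speed and kept between 85% and 60% of the MEM significance. To our knowledge, none of these approaches comes with a bound on the significance that is lost for a given amount of computation.

We give such a bound here. Its constants do not depend on the process, the number of invisible particles or the transfer functions. The starting point is that a search does not need an accurate weight for each event. For a weighted analysis a rough but unbiased estimate of the event purity is enough, and for a cut only the side of the threshold matters.

The sampling tools are established ones. We use inverse binomial sampling [13, 14], Wald's sequential test [15], the comparison of intractable rates by competing coins [16], and rejection sampling with a cheap first stage [17, 18]. Spending more samples near a threshold is known to improve convergence rates [19–21]. Such gains usually rest on an assumption that few events lie near the threshold, known as a margin condition [22]. For the discovery significance, Refs. [23, 24] reduce the optimisation to a weighted classification problem, and Ref. [23] bounds the loss by the square root of the excess logistic loss. We use the same reduction, and show in addition that the best cut satisfies a margin condition automatically. This fact, the universal bounds on significance and cost, and the matching lower bounds are the contributions of this work.

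Section II describes the method and derives its guarantees. Section III applies it to $t\bar th$ production and examines whether the cost can be reduced further. Section IV concludes.

## II. Methodology

Let $f_\alpha(y)\ge0$ be the squared matrix-element for the hypothesis $\alpha=s,b$, including the flux and parton densities. Let $W(x,y)$ be the probability density for the parton-level point $y$ to be selected and reconstructed as $x$, so that $\int W\,dx\le1$. The MEM weights and visible cross sections are

$$
w_\alpha(x)=\int d\Phi(y)\,f_\alpha(y)\,W(x,y),\qquad \sigma_\alpha=\int w_\alpha\,dx>0. \tag{1}
$$

We write $w=w_s+w_b$ and $\sigma=\sigma_s+\sigma_b$. The purity of an event is $\eta=w_s/w$, and the inclusive purity is $\rho=\sigma_s/\sigma$. The luminosity cancels in all ratios below and is set to one.

A classifier assigns a number $\omega$ to each event, possibly using random numbers that are independent between events. The significance of the sum of these numbers is the expected signal contribution divided by the standard deviation of the sum,

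$$
Z=\frac{\int \mathbb E[\omega|x]\,w_s\,dx}{\left(\int \mathbb E[\omega^2|x]\,w\,dx\right)^{1/2}}. \tag{2}
$$

Any noise in the classifier is thus included in $Z$. For $\omega\in\{0,1\}$, Eq. (2) is the quantity $N_s/\sqrt{N_s+N_b}$ used in Ref. [12], and we call its maximum $Z_{\rm cut}$. By the Cauchy–Schwarz inequality the best choice overall is $\omega=\eta$ [25]. It gives

$$
Z_{\rm opt}^2=\int\eta^2w\,dx\;\ge\;Z_{\rm cut}^2\;\ge\;Z_{\rm incl}^2=\frac{\sigma_s^2}{\sigma}. \tag{3}
$$

No implementation of the MEM can exceed $Z_{\rm opt}$, or $Z_{\rm cut}$ if it ends with a cut.

Maximisation cannot guarantee any fixed fraction of these values, because it ignores the volume under a peak. To see this, let the signal integrand be 1 on a fraction $\eta(x)$ of a unit volume and 0 elsewhere, and let the background integrand be its complement. Take $\sigma=1$, with $\eta=1/2$ for a fraction $\beta$ of the events and $\eta=\beta$ for the rest. Both maxima equal 1 for every event, so any classifier built from them has $Z\le Z_{\rm incl}\le3\beta/2$. However, $Z_{\rm cut}\ge\sqrt\beta/2$. The ratio vanishes as $\beta\to0$, even with a perfect optimiser.

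### A. Trials and hits

An event generator samples points from a density $g_\alpha(y)$ and unweights them against a maximum weight. The product of the two is an envelope $\bar f_\alpha\ge f_\alpha$ that contains no matrix-element. We take any such envelope that can be evaluated pointwise. Let $\bar w_\alpha$ be Eq. (1) with $\bar f_\alpha$ in place of $f_\alpha$, and define

$$
\frac1{\epsilon_\alpha}=\frac1{\sigma_\alpha}\int\bar w_\alpha\,dx\;\le\;\frac1{\sigma_\alpha}\int\bar f_\alpha\,d\Phi. \tag{4}
$$

The right-hand side is the mean number of matrix-element evaluations that the generator spends on one selected, unweighted event. This will be our unit of cost.

Next, the integral is mapped to a unit hypercube with coordinates $r$, which also encode discrete choices such as the jet assignment. Then $w_\alpha=\int F_\alpha(x,r)\,dr$ and $\bar w_\alpha=\int\bar F_\alpha(x,r)\,dr$, with all Jacobians included. We require a finite ceiling,

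$$
F_\alpha(x,r)\le\bar F_\alpha(x,r)\le C_\alpha(x).
$$

For a given boost factor $\lambda\ge1$, a *trial* consists of three steps.

1. Choose $\alpha=s$ with probability $\lambda C_s/(\lambda C_s+C_b)$, and $\alpha=b$ otherwise.
2. Draw $r$ and $U\in[0,1]$ uniformly. Discard the trial if $UC_\alpha\ge\bar F_\alpha(x,r)$.
3. Otherwise evaluate the matrix-element. Record a *hit* of type $\alpha$ if $UC_\alpha<F_\alpha(x,r)$.

A trial produces a signal hit, a background hit or a matrix-element evaluation with probabilities $\lambda w_s$, $w_b$ and $\lambda\bar w_s+\bar w_b$, each divided by $\lambda C_s+C_b$. Successive hits are therefore independent, and the odds of signal to background are exactly $\lambda w_s:w_b$. The mean number of evaluations per hit is

$$
\kappa(x)=\frac{\lambda\bar w_s+\bar w_b}{\lambda w_s+w_b}. \tag{5}
$$

By Wald's identity, a rule that stops after a random number of hits costs $\kappa(x)$ times the mean number of hits. The *mean cost* will refer to the number of matrix-element evaluations per event, averaged over the expected data distribution $w/\sigma$.

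This procedure can be read as a randomised maximisation. For each hypothesis, scatter points $(r,\tau)$ with unit Poisson density over the hypercube and $\tau>0$. Rank them by $\lambda F_s/\tau$ or $F_b/\tau$. The successive maxima of this perturbed objective have the same distribution as the hits [26].

### B. Event weights

Set $\lambda=1/\rho$. Call every background hit a *tick*, and call each signal hit a tick with probability $\rho$, independently. Stop at the $k$-th tick. If $n$ signal hits have been recorded by then, ticks included, assign the weight

$$
\omega=\frac{\rho\,n}{k}. \tag{6}
$$

No training or tuning is involved.

**Result 1.** *For any signal and background, the weight (6) satisfies $\mathbb E[\omega|x]=\eta(x)$ and*

$$
\frac{Z^2}{Z_{\rm opt}^2}=\frac{k}{k+1-2\rho+Z_{\rm incl}^2/Z_{\rm opt}^2}\;\ge\;\frac{k}{k+2}. \tag{7}
$$

*Its mean cost is at most $k\,(1/\epsilon_s+1/\epsilon_b)$.*

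*Proof.* A hit is a signal hit without a tick, a signal tick or a background tick in the proportions

$$
\frac{1-\rho}{\rho}\,\eta\;:\;\eta\;:\;1-\eta .
$$

The run splits into $k$ independent cycles, each ending with a tick. Within a cycle, the number of hits before the tick is geometric, with mean $m=(1-\rho)\eta/\rho$ and variance $m+m^2$. Independently of this number, the tick is of signal type with probability $\eta$. One cycle therefore contributes to $n$ with mean $m+\eta=\eta/\rho$ and variance

$$
m+m^2+\eta(1-\eta)=\frac{\eta}{\rho}+(1-2\rho)\frac{\eta^2}{\rho^2}.
$$

It follows that

$$
\mathbb E[\omega|x]=\eta,\qquad {\rm Var}[\omega|x]=\frac{\rho\eta+(1-2\rho)\eta^2}{k}. \tag{8}
$$

The numerator of Eq. (2) is then $Z_{\rm opt}^2$. Since $\rho\int\eta w\,dx=Z_{\rm incl}^2$, the square of the denominator is

$$
Z_{\rm opt}^2+\frac{Z_{\rm incl}^2+(1-2\rho)Z_{\rm opt}^2}{k}.
$$

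This gives the equality in Eq. (7), and Eq. (3) gives the inequality.

The mean number of hits is $k(1+m)=k(\lambda w_s+w_b)/w$. By Eq. (5), the event costs $k(\bar w_s/\rho+\bar w_b)/w$ evaluations on average. The unknown factor $w$ cancels in the average over events, so the mean cost is at most

$$
\frac k\sigma\int\left(\frac{\bar w_s}{\rho}+\bar w_b\right)dx=k\left(\frac1{\epsilon_s}+\frac{1-\rho}{\epsilon_b}\right).\qquad\square
$$

The last step explains why the method is cheap. Events that are hard to hit are rare in the data, in the same proportion.

### C. Cuts

Consider a selection that accepts $x$ with probability $\phi(x)$, with yields $S=\int\phi w_s\,dx$ and $N=\int\phi w\,dx$. The function $4z(S-zN)$ has its unique maximum $S^2/N$ at $z=S/2N$. Hence

$$
Z^2=\max_z\,4z\!\int\!\phi\,(\eta-z)\,w\,dx,\qquad Z_{\rm cut}^2=\max_{0\le z\le1}\,4z\!\int(\eta-z)_+\,w\,dx, \tag{9}
$$

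where $(\cdot)_+$ is the positive part. Let $\eta_*$ maximise the second expression, and let $S_*$ and $N_*$ be the yields of the cut $\eta>\eta_*$. This cut attains $Z_{\rm cut}$, with the first maximum at $z=\eta_*$. Therefore

$$
\eta_*=\frac{S_*}{2N_*},\qquad Z_{\rm cut}^2=4\eta_*^2N_*,\qquad \frac\rho2\le\eta_*\le\frac12. \tag{10}
$$

The last bounds hold because the purity after the cut lies between $\rho$ and 1.

We now set $\lambda=(1-\eta_*)/\eta_*$ and let the two hypotheses *race*. Hits are collected until one type leads by $K$, and the event is accepted if the signal wins. In practice $\lambda$ is tuned like any other cut value. The best value can only do better than the one analysed here.

**Result 2.** *For any signal and background and any integer $K\ge4$, the race satisfies*

$$
\frac{Z^2}{Z_{\rm cut}^2}\ge1-\frac{4\sqrt2}{K^2-9}. \tag{11}
$$

*Its mean cost is at most $K^2(2/\epsilon_s+1/\epsilon_b)$.*

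The race makes its mistakes on events close to the threshold, so we first show that there cannot be many of these. Define $v=\eta/\eta_*$ and the measure $d\nu=w\,dx/N_*$.

**Lemma.** *For any signal and background,*

$$
\int_{v>1}v^{-a}\,d\nu\le\frac2{a+2}\quad(a>0),\qquad \int_{v\le1}v^{a}\,d\nu\le\frac2{a-2}\quad(a>2). \tag{12}
$$

*Proof.* Eq. (10) gives $\int_{v>1}d\nu=1$ and $\int_{v>1}v\,d\nu=2$, so that $\int_{v>1}(v-\tau)\,d\nu=2-\tau$. Putting $z=\tau\eta_*$ in Eq. (9) gives $\int(v-\tau)_+\,d\nu\le1/\tau$ for all $\tau>0$. Subtracting the two relations yields

$$
\int_{v>1}(\tau-v)_+\,d\nu\le\frac{(\tau-1)^2}{\tau}\quad(\tau>1),\qquad
\int_{v\le1}(v-\tau)_+\,d\nu\le\frac{(1-\tau)^2}{\tau}\quad(\tau<1).
$$

Multiply the first inequality by $a(a+1)\tau^{-a-2}$ and integrate over $\tau>1$. The integrand on the left becomes $v^{-a}$, and the right-hand side becomes $a(a+1)B(a,3)=2/(a+2)$, where $B$ is the Euler beta function. Multiply the second by $a(a-1)\tau^{a-2}$ and integrate over $0<\tau<1$. This gives $v^a$ on the left and $a(a-1)B(a-2,3)=2/(a-2)$ on the right. $\square$

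In words, if many events sat near the threshold, moving the cut past them would raise the significance.

*Proof of Result 2.* Let $P_{\rm err}(x)$ be the probability that a selection disagrees with the cut $\eta>\eta_*$. Choose $z=\eta_*$ in the first part of Eq. (9) and use $\int(v-1)_+\,d\nu=1$. This gives

$$
1-\frac{Z^2}{Z_{\rm cut}^2}\le\int|v-1|\,P_{\rm err}\,d\nu. \tag{13}
$$

The log-odds of a signal hit are

$$
u=\log\frac{\lambda w_s}{w_b}=\log v+\log\frac{1-\eta_*}{1-\eta}.
$$

Both terms have the same sign, so $|u|\ge|\log v|$. The lead performs a simple random walk, and the gambler's ruin formulae [27] give

$$
P_{\rm err}=\frac1{1+e^{K|u|}},\qquad \mathbb E[\text{hits}|x]=K\,\frac{\tanh(Ku/2)}{\tanh(u/2)}\le K^2. \tag{14}
$$

Put $\theta=|\log v|/2$. For $K\ge2$,

$$
\cosh K\theta=1+2\sinh^2\frac{K\theta}{2}\ge1+\frac{K^2}{2}\sinh^2\theta\ge\sqrt2\,K\sinh\theta,
$$

and therefore

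$$
\frac{|v-1|}{1+e^{K|u|}}\le\sqrt v\,e^{-K\theta}\frac{\sinh\theta}{\cosh K\theta}\le\frac{\sqrt v\,e^{-K\theta}}{\sqrt2\,K}.
$$

The last numerator equals $v^{-(K-1)/2}$ for $v>1$ and $v^{(K+1)/2}$ for $v\le1$. The Lemma then gives, for $K>3$,

$$
\int\frac{|v-1|}{1+e^{K|u|}}\,d\nu\le\frac1{\sqrt2\,K}\left(\frac4{K+3}+\frac4{K-3}\right)=\frac{4\sqrt2}{K^2-9}. \tag{15}
$$

Together with Eq. (13), this proves Eq. (11).

For the cost, Eq. (10) implies $1\le\lambda\le2/\rho$. Thus $\lambda w_s+w_b\ge w$, and the average of $\kappa$ is at most $\sigma^{-1}\int(\lambda\bar w_s+\bar w_b)\,dx\le2/\epsilon_s+1/\epsilon_b$. Multiplying by $K^2$ completes the proof. $\square$

## III. Application to top associated Higgs production

### A. The set-up

We adopt the benchmark of Ref. [12]. The signal is $t\bar t(h\to b\bar b)$ and the background is $t\bar tb\bar b$, both at leading order with leptonic top decays. The lepton momenta and $b$-quark directions are measured exactly. Each $b$-quark energy is smeared by a Gaussian with a width of 15% of the true energy, and $W$ is taken to be this density. The cross sections used there, 13.45 fb and 723.62 fb with equal efficiencies, give $\rho=0.0182$.

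It remains to find variables with a finite ceiling. Ref. [12] solves for both neutrinos in terms of the four top and $W$ virtualities, following Block D of Ref. [3]. The Jacobian of that map diverges where two solutions merge. This is harmless for maximisation, whose objective omits the Jacobian, but it rules the map out here.

Instead we use the jet assignment, the four $b$-quark energies and four neutrino variables. The first neutrino momentum is decomposed into a part in the plane spanned by $p_{\ell_1}$ and $p_{b_1}$, and an orthogonal part with azimuth $\varphi$. The virtualities $s_W$ and $s_t$ are linear in the first part, and the mass-shell condition fixes the length of the second. For a massless lepton this gives

$$
\frac{d^3p_{\nu_1}}{2E_{\nu_1}}=\frac{ds_W\,ds_t\,d\varphi}{8\,p_{\ell_1}\!\cdot p_{b_1}}. \tag{16}
$$

The transverse momentum of the second neutrino follows from momentum balance, with unit Jacobian. Its longitudinal momentum is the last variable, with measure $dp_z/2E_{\nu_2}$. The incoming momentum fractions then follow linearly.

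We assume the usual generation cuts on transverse momenta, separations and resonance mass windows, and an envelope that is bounded within them. The cuts keep $p_{\ell_1}\!\cdot p_{b_1}$ and the $b$-quark energies away from zero. The same holds for $E_{\nu_2}$, since $E_{\nu_2}\ge(p_{\ell_2}+p_{\nu_2})^2/4E_{\ell_2}$. All variables range over bounded intervals.

If each variable is drawn from a density that is bounded below, $\bar F_\alpha$ is therefore bounded for every $x$. Truncated Gaussians and Breit–Wigner densities qualify, including one that places the last $b$-quark energy on the Higgs peak. The peaks of the second decay chain are handled in step 2 of the trial, before any matrix-element is evaluated. Results 1 and 2 thus apply to this benchmark.

### B. Performance

Table I lists the guarantees. The first row for each classifier already exceeds the best fraction, 85%, observed for maximisation in Ref. [12]. That fraction was measured relative to a cut on the MadWeight discriminant, whose true significance is at most $Z_{\rm cut}$. The reference values in the table are therefore at least as demanding.

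| Classifier | Setting | Guaranteed significance | Maximum mean cost (signal + background events) |
|---|---|---|---|
| Weights | $k=6$ | 86.6% of $Z_{\rm opt}$ | 6 + 6 |
| Weights | $k=19$ | 95.1% of $Z_{\rm opt}$ | 19 + 19 |
| Weights | $k=100$ | 99.0% of $Z_{\rm opt}$ | 100 + 100 |
| Race | $K=6$ | 88.9% of $Z_{\rm cut}$ | 72 + 36 |
| Race | $K=9$ | 95.9% of $Z_{\rm cut}$ | 162 + 81 |
| Race | $K=18$ | 99.0% of $Z_{\rm cut}$ | 648 + 324 |

*Table I. Values of the bounds (7) and (11). The cost is the number of unweighted events whose generation takes as many matrix-element evaluations. The entries hold for every process.*

The jet permutations do not multiply these costs, since each trial uses a single assignment. By comparison, each evaluation of the objective in Ref. [12] scans all assignments and up to four neutrino solutions.

The bound of $K^2$ hits is pessimistic. By Eq. (14), an event far from the threshold needs only about $K$. A stopping boundary that varies with the number of hits, in the spirit of Ref. [19], turns this into a better rate. From here on, the *loss* means $1-Z^2/Z_{\rm opt}^2$ for weights and $1-Z^2/Z_{\rm cut}^2$ for cuts.

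**Result 3.** *Suppose that $\kappa(x)\le\kappa_{\max}$ for all events, at $\lambda=(1-\eta_*)/\eta_*$. For every $0<\delta<1$, the staged race of Appendix A has loss at most $\delta$ and mean cost at most $c\,\kappa_{\max}\,\delta^{-1/2}$. The constant $c$ is universal.*

The constant in our proof is large, so this result concerns the scaling only.

To see whether these costs can be improved, call an algorithm *black-box* if it treats each event separately and learns about it only by evaluating the integrands and their envelopes. The points may be chosen adaptively and at random. Maximisation, adaptive Monte Carlo integration and the methods above all belong to this class.

**Result 4.** *There is a universal $c'>0$ with the following property. For every $0<p\le1/4$ and $0<\delta\le1/160$, there are integrands with $1/\epsilon_s+1/\epsilon_b\le2/p$ and $\kappa_{\max}\le2/p$ on which every black-box algorithm with loss at most $\delta$ has mean cost at least*

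- *$c'/(p\,\delta)$, if it returns weights;*
- *$c'/(p\sqrt\delta)$, if it returns a cut;*
- *$c'/(p\,\delta)$, if it returns a cut and uses the same number of evaluations for every event.*

The proof is in Appendix B. Results 1 and 3 therefore have the optimal worst-case dependence on both the efficiency and the loss. For cuts, the staged race improves on every fixed-size integration by a factor of order $\delta^{-1/2}$. These lower bounds do not cover networks trained across events, and they do not exclude faster quadrature for smooth integrands.

### C. Further discussion

A second aim of Ref. [12] was to estimate the invisible momenta, for use in methods such as Event Deconstruction [28]. The maximising points were found to pile up at the pole masses, which distorts the neutrino momenta.

A signal hit, in contrast, is an exact draw from the posterior $f_s(y)W(x,y)/w_s(x)$. Our stopping rules never look at the positions of the hits, so they leave this distribution unchanged. For a signal event, the true point $y_0$ is a further independent draw from the same posterior. If $\bar O$ is the average of an observable $O(y)$ over $n\ge1$ signal hits, then

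$$
\mathbb E[\bar O-O(y_0)\,|\,x,n]=0,\qquad \mathbb E[(\bar O-O(y_0))^2\,|\,x,n]=\Big(1+\frac1n\Big){\rm Var}[O|x]. \tag{17}
$$

No estimator has a mean squared error below ${\rm Var}[O|x]$. Every event accepted by the race has $n\ge K$, so its neutrino momenta come at no extra cost and within a factor $1+1/K$ of this minimum. This holds for any resonance widths.

In practice, envelopes and ceilings are often estimated numerically and may be slightly too low. The trials then sample clipped weights $\tilde w_\alpha\le w_\alpha$. Suppose that $\tilde w_\alpha\ge(1-\gamma)w_\alpha$ for all $x$, and take $\rho$ or $\eta_*$ from the clipped model. By Eq. (2), the true significance is at least $\sqrt{1-\gamma}$ times the clipped one. The clipped optimum is in turn at least $1-\gamma$ times the true optimum. The guarantees on $Z$ are thus reduced by at most a factor $(1-\gamma)^{3/2}$.

Three limitations should be stated.

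- **Cost is counted in matrix-element evaluations.** The number of trials obeys the same bounds with $\bar w_\alpha$ replaced by $C_\alpha$ in Eq. (4). It can be much larger and depends on the mapping. We have not shown that the method is faster in wall-clock time than the optimisers of Ref. [12].
- **Cost is averaged over the expected data.** A pure signal sample can be more expensive, by at most a factor $1/\rho$.
- **The model must be correct and non-negative.** Mismodelled transfer functions and signed higher-order integrands are not covered.

## IV. Summary & conclusions

Matrix-element maximisation gives up 15–40% of the MEM significance in dileptonic $t\bar th$ production, and for a general process it can give up nearly all of it. We have shown that a randomised version has no such floor on its loss. It retains at least $\sqrt{k/(k+2)}$ of the optimal significance for any signal and background. Its mean number of matrix-element evaluations is at most that needed to generate $k$ unweighted events of each kind.

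For cut-based analyses, a race between the two hypotheses has a similar guarantee, because the best cut never has many events near its threshold. With a bounded number of evaluations per hit, a staged race reaches a loss $\delta$ at a cost of order $\delta^{-1/2}$. Neither this rate nor the rate for weights can be improved by a black-box method in the worst case. Both classifiers also supply posterior samples of the invisible momenta.

The costs depend on the process only through sampling efficiencies, so better envelopes for event generation directly reduce the cost of classification. The natural next step is an implementation, with learned mappings such as those of Ref. [10] used to reduce the number of discarded trials.

## Appendix A: The staged race

Fix an integer $J\ge3$. For $j=3,\dots,J$, let $D_j$ be the number of signal hits minus the number of background hits among the first $n_j=4^j$. Stop at the first $j$ for which

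$$
|D_j|\ge b_j=2^{j+1}\sqrt{J-j},
$$

and accept the event if $D_j>0$. Since $b_J=0$, the procedure always stops. We use Hoeffding's inequality [29]: a sum of $n$ independent signs deviates from its mean by $b$ or more, in a given direction, with probability at most $e^{-b^2/2n}$.

*Loss.* A sequence of $n$ hits with difference $D$ has probability $2^{-n}e^{uD/2}\cosh^{-n}(u/2)$. A wrong decision at stage $j$ requires $|D_j|\ge b_j$ with $uD_j\le0$. Comparison with the symmetric walk bounds its probability by

$$
\frac{e^{-b_j^2/2n_j}}{\cosh^{n_j}(u/2)}\le\frac{e^{-2(J-j)}}{\cosh(2^{j-1}u)}\le\frac{4e^{-2(J-j)}}{1+e^{2^{j-1}|u|}}.
$$

The first step uses $\cosh^nz\ge\cosh(\sqrt n\,z)$, which holds because $\log\cosh\sqrt s$ is concave in $s$ and vanishes at $s=0$. Applying Eqs. (13) and (15) with $K=2^{j-1}$ bounds the loss by

$$
\sum_{j=3}^J\frac{16\sqrt2\,e^{-2(J-j)}}{4^{j-1}-9}=O(4^{-J}), \tag{A1}
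$$

since $4e^{-2}<1$.

*Cost.* Let $\Delta=\tanh(|u|/2)$ be the size of the drift per hit. Apply the Lemma with $a=1/\xi$ above the threshold and $a=2+1/\xi$ below it. This gives

$$
\nu(|\log v|\le\xi)\le2e\,\xi\,(1+e^{2\xi}).
$$

Now use $|u|\ge|\log v|$, $N_*\le\sigma$ and $\xi=2\,{\rm artanh}\,d$. For $d\le1/25$, the fraction of events with $\Delta\le d$ is then at most $25d$. For larger $d$ the same bound is trivial.

If $\Delta\ge2b_j/n_j$, the run passes stage $j$ with probability at most $e^{-n_j\Delta^2/8}$. Integration by parts bounds the average of this exponential over events by $25\int_0^\infty e^{-n_jz^2/8}dz=25\sqrt{2\pi/n_j}$. The fraction of runs that pass stage $j$ is therefore at most

$$
25\left(\frac{2b_j}{n_j}+\sqrt{\frac{2\pi}{n_j}}\right)=25\cdot2^{-j}\left(4\sqrt{J-j}+\sqrt{2\pi}\right).
$$

The mean number of hits is then at most

$$
64+100\sum_{j=3}^{J-1}2^j\left(4\sqrt{J-j}+\sqrt{2\pi}\right)=O(2^J). \tag{A2}
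$$

Choosing $4^J$ of order $1/\delta$ in Eqs. (A1) and (A2) proves Result 3. $\square$

## Appendix B: Lower bounds

Divide the hypercube into $N_c$ equal cells. An event consists of a class label $\pm$ and a set of marked cells. Each cell is marked independently with probability $p_\pm=p(1\pm g)$, where $0<g\le1/2$. The two classes have equal cross sections. Let $F_s$ be 1 on the marked cells and 0 elsewhere, with $F_b=1-F_s$ and $\bar F_\alpha=C_\alpha=1$.

The purity is the marked fraction, whose variance within a class is at most $1/4N_c$. By the Cauchy–Schwarz inequality, replacing it by $p_\pm$ in the numerator of Eq. (2) changes $Z$ by at most $\sqrt{\sigma/4N_c}$, for every classifier. We make this replacement. The final inequalities are strict, so they hold for sufficiently large finite $N_c$.

Evaluating a new cell reveals an independent Bernoulli variable. Let $\bar n$ be the mean number of evaluations on these events, so that the mean in either class is at most $2\bar n$. The relative entropy per evaluation between the two classes is at most

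$$
\frac{(p_+-p_-)^2}{p_-(1-p_-)}\le\frac{32}{3}\,pg^2 .
$$

Let $T$ be the total variation distance between the records of the algorithm in the two classes. The chain rule and Pinsker's inequality [30], $T^2\le D_{\rm KL}/2$, give $T^2\le11\,\bar n\,pg^2$. Hence

$$
\bar n\le\frac1{44\,pg^2}\quad\Longrightarrow\quad T\le\frac12. \tag{B1}
$$

*Weights.* Take $\sigma=1$, and let $\mu$ be the posterior mean of the class sign given the record. Then $\mathbb E\mu=0$ and $\mathbb E\mu^2\le\mathbb E|\mu|=T$. The Cauchy–Schwarz inequality gives

$$
Z^2\le p^2\,\mathbb E(1+g\mu)^2\le p^2(1+g^2T),\qquad\text{while}\qquad Z_{\rm opt}^2\ge p^2(1+g^2).
$$

If $T\le1/2$, the loss is at least $2g^2/5$. For $g^2=3\delta$ this exceeds $\delta$, so Eq. (B1) requires $\bar n>1/(132\,p\delta)$.

*Cuts.* Give each of the two classes the cross section $m=g/9$. Add a third class with cross section 1, constant integrands $F_s=2p$ and $F_b=1-2p$, and the same envelopes. Let $m_0$ and $m_\pm$ be the accepted cross sections, and put $A=m_++m_-$ and $d=m_+-m_-$. Then

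$$
Z^2=\frac{p^2(2m_0+A+gd)^2}{m_0+A}.
$$

Since $|d|\le A$, this increases with $m_0$. At $m_0=1$ it becomes

$$
\frac{Z^2}{4p^2}=1+gd+\frac{(A-gd)^2}{4(1+A)}. \tag{B2}
$$

The choice $A=d=m$ shows that $Z_{\rm cut}^2/4p^2\ge1+gm$. An algorithm with $T\le1/2$ has $d\le m/2$ and $|A-gd|\le3m$, so for it Eq. (B2) is at most $1+3gm/4$. As $gm\le1/36$, its loss is at least $g^2/37$.

For $g^2=40\delta$ this exceeds $\delta$, so Eq. (B1) requires $\bar n>1/(44\,pg^2)$. This proves the bound for a fixed number of evaluations. The two classes $\pm$ make up a fraction $2m/(1+2m)\ge g/5$ of all events. Any algorithm therefore has mean cost at least $1/(220\,pg)$, which is of order $1/(p\sqrt\delta)$.

In both examples $p\le\rho\le1/2$, $\epsilon_s=\rho$ and $\epsilon_b=1-\rho$. Moreover, Eqs. (5) and (10) give $\kappa\le\lambda+1=1/\eta_*\le2/p$. The conditions of Result 4 are thus met. $\square$
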